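\documentclass[11pt, oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Hull}{Hull}

\begin{document}

\title{The asymptotic cones of a $3$-manifold group are isometric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all asymptotic cones of a finitely generated $3$-manifold group, endowed with an arbitrary word metric, are isometric. The same holds for the universal cover of any compact Riemannian $3$-manifold. This strengthens Sisto's theorem on uniqueness up to bilipschitz equivalence.

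In contrast, if the Continuum Hypothesis fails then $F_2\times F_2$ has a word metric with $2^{2^{\aleph_0}}$ pairwise non-isometric asymptotic cones.
\end{abstract}
\maketitle

\section{Introduction}

To form an asymptotic cone of a group \cite{G1,vDW} one chooses a metric, an ultrafilter and a sequence of scaling factors. The last two choices can affect even the topology of the result \cite{TV,DS,KSTT}. For nilpotent groups \cite{Pa} and hyperbolic groups \cite{DP} they have no effect at all: once the word metric is fixed, the cones are isometric. For several other classes the cones are known to be bilipschitz equivalent. These include lattices in $Sol$ \cite{dC}, groups hyperbolic relative to subgroups with this property \cite{OS,Si1}, and mapping class groups together with many other hierarchically hyperbolic groups \cite{CHK}. Sisto \cite{Si2} proved bilipschitz uniqueness for fundamental groups of compact orientable $3$-manifolds with empty or toral boundary.

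In this paper we prove uniqueness up to isometry for all finitely generated $3$-manifold groups. In a bilipschitz statement one may replace the group by a convenient quasi-isometric model, such as $\matH^2\times\R$, the Lie group $Sol$ or a flip graph manifold. This is not possible here. For a general word metric, the cost of following a segment in one of the real trees that make up the cone depends on the statistics of the word that the segment spells. We record this information as a label on the tree, and show that the labelled tree does not depend on the ultrafilter or on the scaling factors. For Seifert manifolds the labels are Legendre transforms. For $Sol$ they are torus-valued random variables on a Loeb space.

\subsection{Main results}

An \emph{$R$-chain} in a pseudometric space is a sequence $x_0,\dots,x_k$ with $d(x_i,x_{i+1})\le R$, and its \emph{length} is $\sum d(x_i,x_{i+1})$. We use the class of metrics considered in \cite{Pa,Br}.

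\begin{defn}\label{adm}
A left-invariant pseudometric $d$ on a finitely generated group $G$ is \emph{admissible} if the identity is a quasi-isometry to a word metric and, for each $\e>0$, there is $R$ such that any $x,y\in G$ are joined by an $R$-chain of length at most $(1+\e)d(x,y)$. We say that $(G,d)$ has a \emph{unique cone} if all its asymptotic cones are isometric.
\end{defn}

Word metrics are admissible. So is the orbit pseudometric of any geometric action on a geodesic space, and it has the same cones as that space.

\begin{thm}\label{main}
Let $G$ be a finitely generated $3$-manifold group, or a finitely generated group quasi-isometric to one. Then $(G,d)$ has a unique cone for every admissible $d$.

In particular, all asymptotic cones of any given Cayley graph of $G$ are isometric, and so are all asymptotic cones of the universal cover of any given compact Riemannian $3$-manifold.
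\end{thm}

Nothing is assumed about orientability or the boundary, and the Continuum Hypothesis (CH) is not used. We deduce the theorem from the following facts, in which all metrics are admissible.
\begin{enumerate}
\item Admissibility passes to finite index subgroups and to peripheral subgroups of relatively hyperbolic groups (Lemma \ref{restrict}).
\item Virtually nilpotent groups have a unique cone. Indeed, by Pansu's theorem \cite{Pa} (see also \cite{Br}), the rescalings of a nilpotent group converge to a proper space in the pointed Gromov--Hausdorff topology.
\item If $G$ is hyperbolic relative to proper subgroups $H_i$ and each $(H_i,d)$ has a unique cone, then so does $(G,d)$ (Corollary \ref{relhyp}).
\item The fundamental groups of the following manifolds have a unique cone: oriented circle bundles over compact oriented surfaces of negative Euler characteristic (Proposition \ref{seifert}), graph manifolds built from such bundles (Proposition \ref{graph}), and Anosov torus bundles (Proposition \ref{sol}).
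\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
A finite index subgroup with the restricted metric has the same cones, so by (1) we may pass to such subgroups freely. A finitely generated $3$-manifold group is the group of a compact $3$-manifold \cite{Sc}, and any group quasi-isometric to it has a finite index subgroup that is the group of a compact $3$-manifold \cite[Theorem 1.2]{HL}. So let $G=\pi_1(M)$ with $M$ compact and orientable.

Cutting along spheres and discs writes $G$ as a free product of copies of $\Z$ and of groups of irreducible manifolds with incompressible boundary. By (1), (2) and (3) we may assume that $M$ is such a manifold. By geometrization (see \cite{AFW} and \cite[Section 2]{HL}), incompressible tori cut $M$ into Seifert pieces and geometrically finite hyperbolic pieces whose cusps are exactly their boundary tori.

Suppose that there is no hyperbolic piece. Then either $G$ is virtually nilpotent, or $M$ is finitely covered by one of the manifolds in (4); for graph manifolds see \cite[Lemma 2.1]{KL}. So we are done in this case.

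Suppose that there is a hyperbolic piece. The group of each such piece is hyperbolic relative to the groups of its boundary tori. By the combination theorem \cite[Theorem 0.1]{Da}, $G$ is hyperbolic relative to copies of $\Z^2$ and the groups of the components of the union of the Seifert pieces. We conclude by (1), (3) and the previous case.
\end{proof}

Isometric uniqueness is not a formal consequence of bilipschitz uniqueness. All cones of $F_2\times F_2$ are bilipschitz equivalent by \cite{DP}, but in Section \ref{secex} we show the following.

\begin{thm}\label{example}
If CH fails, then $F_2\times F_2$ has a word metric with $2^{2^{\aleph_0}}$ pairwise non-isometric asymptotic cones.
\end{thm}

Thus the analogue of Theorem \ref{main} for right-angled Artin groups cannot be proved in ZFC.

\section{Background}

\subsection{Cones and saturation}
Set $\cc=2^{\aleph_0}$ and $|g|=d(1,g)$. Fix a non-principal ultrafilter $\omega$ on $\N$ and scaling factors $r_n\to\infty$. Limits in $n$ and the symbols $O(r_n)$, $o(r_n)$ always refer to $\omega$. The cone $X$ of $(G,d)$ is the metric quotient of the group
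$$G_X=\{(g_n)\in G^\N/\omega: |g_n|=O(r_n)\}$$
for the pseudometric $\lim d(g_n,h_n)/r_n$. We write $[g_n]$ for its points and $o=[1]$. It is complete, it has cardinality at most $\cc$, and $G_X$ acts on it transitively by isometries. It is geodesic if $d$ is admissible.

Let $Z=\prod Z_n/\omega$ be an ultraproduct of sets. A subset of $Z^k$, or a condition in $k$ variables, is \emph{internal} if it is an ultraproduct of subsets of the $Z_n^k$. We call a condition \emph{closed} if it is a countable conjunction of internal ones. For example, $d([x_n],[y_n])=t$ is the conjunction over $m$ of $|d(x_n,y_n)/r_n-t|\le 1/m$. We will use \emph{saturation}: countably many internal conditions, in countably many variables, have a common solution as soon as any finitely many of them do.

\begin{lemma}\label{clique}
Let $Q$ be a closed condition in two variables. Suppose that for each $N$ there are $z_1,\dots,z_N\in Z$ with $Q(z_i,z_j)$ for all $i\ne j$. Then there is such a family indexed by a set of cardinality $\cc$.
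\end{lemma}

\begin{proof}
Write $Q=\bigcap_k\prod_n Q^k_n/\omega$ with $Q^{k+1}_n\subseteq Q^k_n$. Let $k(n)$ be the largest $k\le n$ such that $Z_n$ contains a pairwise $Q_n^k$-related $k$-tuple. Then $\lim k(n)=\infty$. The ultraproduct of these tuples is indexed by $\prod\{1,\dots,k(n)\}/\omega$, which has cardinality $\cc$.
\end{proof}

\subsection{Admissible metrics}
Let $\e\le1\le R$ be as in Definition \ref{adm}. Call an $R$-chain \emph{efficient} if its length is within $1$ of the infimum over $R$-chains with the same endpoints, and no interior point can be deleted from it. Any two points are joined by such a chain. Each subchain, say from $x$ to $y$, has length $\ell\le(1+\e)d(x,y)+1$ and at most $2\ell+1$ steps. In particular, efficient chains are quasi-geodesics with constants depending only on $R$.

When $G$ is the group of a finite graph of groups with Bass--Serre tree $\calT$, we fix a representative of each orbit of vertices and edges. For a vertex or edge $\sigma$, let $G(\sigma)$ be the coset of elements taking the appropriate representative to $\sigma$. If an edge $e$ lies between $gv$ and $g'v$, where $v$ is a representative vertex and $d(g,g')\le R$, then there are finitely many possibilities for $g^{-1}e$. So $d(g,G(e))$ is bounded in terms of $R$.

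\begin{lemma}\label{restrict}
Let $d$ be admissible on $G$ and let $H<G$ be undistorted. The restriction of $d$ to $H$ is admissible in each of the following cases:
\begin{enumerate}
\item $H$ has finite index, or is peripheral in a relatively hyperbolic structure;
\item $H\cong\Z^2$;
\item $H$ is a vertex group in a finite graph of groups decomposition of $G$ whose edge groups are undistorted copies of $\Z^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find, for each $\e$, a constant $D$ such that any $x,y\in H$ are joined by a $D$-chain in the $D$-neighborhood of $H$ of length at most $(1+\e)d(x,y)+D$. Indeed, we can cut this chain into subchains of length about $L\gg D/\e$ and move the division points to $H$. This multiplies the length by at most $1+2D/L$. The additive constant is absorbed by joining points at distance at most $D/\e$ in one step.

(1) Use efficient chains. Quasi-geodesics with endpoints in a peripheral subgroup stay in a bounded neighborhood of it \cite[Lemma 4.15]{DS}.

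(2) The stable norm $\|h\|=\lim_k |h^k|/k\le|h|$ extends to a norm on $\R^2$. Choose finitely many $h_j\in H$ with $|h_j|\le(1+\e)\|h_j\|$, in directions so dense that each vector $v$ is a combination $\sum a_jh_j$ with $a_j\ge0$ and $\sum a_j\|h_j\|\le(1+\e)\|v\|$. Rounding the $a_j$ down gives the required chains.

(3) Let $H$ be the stabilizer of $v$, and take an efficient chain from $x$ to $y$. Consider its maximal subchains along which $gv$ stays in one component of $\calT\setminus\{v\}$. Both ends of such a subchain are within a bounded distance $D_0$ of $G(e)$, where $e$ is the edge at $v$ leading to that component. Fix $L\gg D_0/\e$. If the subchain is longer than $L$, use (2) to replace it by a chain through $G(e)$, multiplying its length by at most $1+2\e$. The new chain has bounded steps and stays in a bounded neighborhood of $H$.
\end{proof}

\subsection{Tree-graded spaces}
A complete geodesic space $X$ is \emph{tree-graded} \cite{DS} with respect to a family of closed geodesic subsets, the \emph{pieces}, if distinct pieces share at most one point and each simple geodesic triangle lies in a piece. We discard one-point pieces, so the pieces need not cover $X$. Every $X$ has a \emph{minimal} structure, whose pieces are the maximal path-connected subsets without cut-points. Each of them lies in a piece of any other structure \cite[Lemmas 2.15 and 2.31]{DS}.

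A geodesic $[x,y]$ \emph{crosses} a piece if it meets it in a non-trivial subsegment. Let $\Cut(x,y)$ be $[x,y]$ with the interiors of these subsegments removed, and let $\Hull(x,y)$ be the union of $[x,y]$ and the pieces it crosses. A \emph{subtree} is a non-empty closed set containing the hull of any two of its points. We use the following standard consequences of \cite[Section 2]{DS}.
\begin{itemize}
\item $\Cut(x,y)$ and $\Hull(x,y)$ do not depend on the geodesic, and every path from $x$ to $y$ contains $\Cut(x,y)$. A piece is crossed exactly when $x$ and $y$ have distinct closest point projections to it.
\item For $x,y\neq p$ we have $p\notin\Cut(x,y)$ if and only if $\Hull(p,x)\cap\Hull(p,y)\ne\{p\}$. This is an equivalence relation with open classes, the \emph{directions} at $p$. Consequently, if $x_i\ne x_{i+1}$ and $x_i\in\Cut(x_{i-1},x_{i+1})$ for all $i$, then $x_j\in\Cut(x_i,x_k)$ for $i<j<k$.
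\item Hulls are subtrees. So is the union of $\{p\}$ with any set of directions at $p$, and so is the union of two intersecting subtrees. The closure of an increasing union of subtrees is a subtree, and it contains no new pieces, since projections are continuous.
\item If $Y$ is a subtree, each $x$ has a \emph{gate} $p\in Y$, with $p\in\Cut(x,y)$ for all $y\in Y$.
\end{itemize}

\section{Labelled tree-graded spaces}

The results of this section are labelled versions of the uniqueness theorems for universal real trees \cite{MNO,DP} and universal tree-graded spaces \cite{OS,Si1}, and the extension strategy comes from those papers.

A \emph{label} on a tree-graded space $X$ is a continuous map $b$ from $X\times X$ to a Hausdorff abelian topological group such that
$$b(x,z)=b(x,y)+b(y,z)\qquad\text{whenever } y\in\Cut(x,z).$$
Let $X,X'$ have labels $b,b'$ in the same group. Suppose that some label-preserving isometries from pieces of $X$ onto pieces of $X'$ (and their inverses) have been declared \emph{allowed}. A \emph{match} is a label-preserving isometry from a subtree $Y$ onto a subtree $Y'$ that induces a bijection between the pieces they contain, and is allowed on each piece.

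\begin{lemma}\label{backforth}
Let $X,X'$ have cardinality at most $\cc$, and let $f_0:Y_0\to Y_0'$ be a match between two points or two geodesic lines. Assume the following condition, and also the one obtained by exchanging $X$ and $X'$.
\begin{itemize}
\item[$(*)$] If $f:Y\to Y'$ is a match extending $f_0$ and $x\notin Y$ has gate $p$, then $\cc$ directions at $f(p)$ contain a point $x'$ for which there is a match $\Hull(p,x)\to\Hull(f(p),x')$ sending $p$ to $f(p)$.
\end{itemize}
Then $f_0$ extends to a match $X\to X'$.
\end{lemma}

\begin{proof}
Enumerate $X\sqcup X'$ in order type at most $\cc$, and add the points one at a time to the domain or to the range. At limit stages take the union and extend it to the closure. At each stage we have a match $f:Y\to Y'$, where $Y'$ is the smallest subtree containing $Y'_0$ and some set of fewer than $\cc$ points, and similarly for $Y$. Hence $Y'$ meets fewer than $\cc$ directions at any point. To add $x\in X$, choose $x'$ as in $(*)$ in a direction that misses $Y'$. Distances and labels between $Y$ and $\Hull(p,x)$ are computed through $p$, and likewise in $X'$. So the two matches combine to one. Points of $X'$ are added in the same way.
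\end{proof}

Now let $X$ be a cone of $(G,d)$, with $d$ admissible. We call a $G_X$-invariant tree-graded structure on $X$ \emph{regular} if:
\begin{itemize}
\item[(R1)] $[p_n]\in\Cut([x_n],[y_n])$ is expressed by a closed condition;
\item[(R2)] for each $N$, there are $N$ undistorted infinite cyclic subgroups of $G$ whose limits in $X$ are subtrees pairwise meeting only in $o$.
\end{itemize}

\begin{lemma}\label{rotate}
If the structure is regular, then the orbit of any $x\ne o$ under the stabilizer of $o$ in $G_X$ meets $\cc$ directions at $o$.
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_N$ be the lines given by (R2). Choose $u_i\in G_X$ translating $A_i$ by an arbitrarily small amount, in such a way that the gate of $u_ix$ on $A_i$ is not $o$. Then $u_ix$ lies in a direction at $o$ that meets $A_i$. So $o\in\Cut(u_ix,u_jx)$ for $i\ne j$. By (R1) and saturation we can achieve the same with $u_io=o$. Now apply Lemma \ref{clique}.
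\end{proof}

\begin{prop}\label{transfer}
Let $X,X'$ be cones of $(G,d)$ with regular structures. Suppose that they carry labels in $\R^\N$ whose coordinates have the form $\lim\beta(x_n^{-1}y_n)/r_n$ for functions $\beta:G\to\R$. Suppose that the class of allowed isometries is invariant under $G_X$ and $G_{X'}$. Assume the following, also with $X$ and $X'$ exchanged.
\begin{enumerate}[(a)]
\item Each piece $P$ of $X$ has an allowed isometry $\theta_P$ onto a piece of $X'$.
\item For $x,y\in X$ there are $x',y'\in X'$ with $d(x',y')=d(x,y)$ and with $b'(x',y')$, $b'(y',x')$ arbitrarily close to $b(x,y)$, $b(y,x)$.
\end{enumerate}
Then there is a match $X\to X'$.
\end{prop}

\begin{proof}
By homogeneity and Lemmas \ref{backforth} and \ref{rotate}, it suffices to match each $\Hull(o,x)$ with some hull in $X'$, endpoints going to endpoints. Using the distance from $o$, identify $\Cut(o,x)$ with a closed set $C\subseteq[0,\ell]$. The complementary intervals correspond to the crossed pieces. Let $D\subseteq C$ be a countable dense set containing $0$, $\ell$ and the endpoints of these intervals. We look for points $y_s\in X'$, $s\in D$, with $y_0=o$, and elements $g_P\in G_{X'}$ such that
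\begin{enumerate}
\item $d(y_s,y_t)=|s-t|$ and $b'(y_s,y_t)=b(s,t)$;
\item $y_t\in\Cut(y_s,y_u)$ for $s<t<u$;
\item $g_P\theta_P(s)=y_s$ and $g_P\theta_P(t)=y_t$ when $P$ corresponds to $(s,t)$.
\end{enumerate}
These are countably many closed conditions, so we only need to solve them approximately on each finite subset of $D$ containing $0$.

For consecutive elements $s<t$ of such a subset choose a pair of points in $X'$. Take $\theta_P(s),\theta_P(t)$ if $(s,t)$ corresponds to a piece $P$, and otherwise a pair given by (b). Translate these pairs so that each begins where the previous one ends. By Lemma \ref{rotate} we can arrange that the two neighbors of each junction lie in different directions at it. Then (2), (3) and the distance conditions hold exactly. By additivity the labels are as close as we wish to the prescribed ones.

Take a solution. The closed set $\Cut(y_0,y_\ell)\subseteq[0,\ell]$ contains $D$ by (2), and hence contains $C$. By (3) it contains nothing else, and the crossed pieces are the $g_P\theta_P(P)$. The identity of $C$ and the maps $g_P\theta_P$ form the required match, as distances and labels are additive through points of $C$.
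\end{proof}

The next two corollaries are isometric forms of results in \cite{Si1,OS}. Under CH, the first one is contained in \cite{OS}.

\begin{cor}\label{cutpoints}
Let $G$ be acylindrically hyperbolic and $d$ admissible. Two cones of $(G,d)$ are isometric provided that the same isometry types occur among their minimal pieces.
\end{cor}

\begin{proof}
Use Proposition \ref{transfer} with zero labels and all isometries allowed. We have to check that the minimal structure is regular.

In this structure, $p\in\Cut(x,y)$ if and only if every path from $x$ to $y$ contains $p$. As the cone is geodesic, this is the conjunction over $m,N$ of the following internal conditions: every $(r_n/m)$-chain with $N$ steps from $x_n$ to $y_n$ has a point within $2r_n/m$ of $p_n$. This gives (R1).

A non-elementary acylindrical action on a hyperbolic space has infinitely many independent loxodromic elements \cite[Theorem 1.1]{Os}. Their cyclic subgroups diverge linearly from each other in that space, hence in $G$, so their limit lines meet only in $o$. These elements are Morse \cite{Si3}. By \cite[Proposition 3.24]{DMS} each limit line lies in a transversal tree of some tree-graded structure. So it is convex and crosses no minimal piece, which gives (R2).
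\end{proof}

\begin{cor}\label{relhyp}
Let $G$ be hyperbolic relative to proper subgroups $H_i$ and let $d$ be admissible. If each $(H_i,d)$ has a unique cone, then so does $(G,d)$.
\end{cor}

\begin{proof}
We can assume that $G$ is not virtually cyclic, so that it is acylindrically hyperbolic \cite{Os}. Each cone of $G$ is tree-graded with respect to the limits of cosets of the $H_i$ \cite{DS}, and these are isometric to cones of $(H_i,d)$. So the minimal pieces of the cone of $G$ are copies of those of the cones of the $H_i$, and Corollary \ref{cutpoints} applies.
\end{proof}

\section{Uniqueness of the pieces}

\subsection{Seifert manifolds}
Let $S$ be a compact oriented hyperbolic surface with geodesic, possibly empty, boundary. Let $\Gamma=\pi_1(S)$, and let
$$1\to\langle z\rangle\to H\to\Gamma\to1$$
be a central extension by $\Z$, with an admissible metric $d$. Let $E_i\cong\Z^2$ be the preimage of the $i$-th boundary subgroup. A \emph{wall of color $i$} in a cone $X$ of $H$ is the limit of cosets $h_nE_i$ with $(h_n)\in H_X$. It has a chart with domain $E_i\otimes\R$, sending $\lim e_n/r_n$ to $[h_ne_n]$, which is well defined up to translation. A map between walls of the same color is a \emph{translation} if it is one in these charts.

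\begin{prop}\label{seifert}
Let $X,X'$ be cones of $(H,d)$. There is an isometry $X\to X'$ that induces a color-preserving bijection on walls and is a translation on each wall. It can be chosen to extend any given translation from a wall of $X$ to a wall of $X'$.
\end{prop}

Let $Y\subseteq\matH^2$ be the universal cover of $S$, fix $y_0\in Y$ and set $\rho(\g)=d(y_0,\g y_0)$. The Euler class of the extension is bounded. So there is a homogeneous quasimorphism $\varphi:H\to\R$ with $\varphi(hz^k)=\varphi(h)+k$, and $h\mapsto(hy_0,\varphi(h))$ is a quasi-isometry $H\to Y\times\R$ \cite{Ge}. This gives a bilipschitz identification $X=T\times\R$, where the real tree $T$ is the cone of $Y$.

Since $z$ is central, the metric of $X$ has the form
$$d((x,s),(y,t))=F_{xy}(t-s).$$
Let $c=\lim_k|z^k|/k>0$. Then $F_{xy}$ is $c$-Lipschitz and $\big|F_{xy}(t)-c|t|\big|\le Kd(x,y)$ for some constant $K$. Geodesics of $X$ project to paths in $T$, so
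\begin{equation}\label{infconv}
F_{xw}(t)=\min_s\big(F_{xy}(s)+F_{yw}(t-s)\big)\qquad\text{for }y\in[x,w].
\end{equation}

\begin{lemma}
Each $F=F_{xy}$ is convex.
\end{lemma}

\begin{proof}
Subdivide $[x,y]$ into segments of length at most $\delta$, with functions $F_i$. Given $t,t'$, write $t=\sum t_i$ with $F(t)=\sum F_i(t_i)$, and similarly for $t'$. For an index $j$ and $\theta\in[0,1]$ consider the sequence
$$t_1,\dots,t_{j-1},\ \theta t_j+(1-\theta)t'_j,\ t'_{j+1},\dots$$
and the sequence obtained by exchanging primed and unprimed letters. By continuity we can choose $j,\theta$ so that the first has sum $(t+t')/2$, and then so does the second. As $F_j$ is within $K\delta$ of a convex function, \eqref{infconv} gives $2F((t+t')/2)\le F(t)+F(t')+4K\delta$.
\end{proof}

For rational $\lambda\in(-c,c)$ set $b_\lambda(x,y)=\inf_t(F_{xy}(t)-\lambda t)$. These functions are Lipschitz, satisfy $b_\lambda(y,x)=b_{-\lambda}(x,y)$, and are additive along segments by \eqref{infconv}. By convex duality,
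\begin{equation}\label{dual}
F_{xy}(t)=\sup_\lambda\big(b_\lambda(x,y)+\lambda t\big).
\end{equation}
From now on $K$ denotes varying constants that may depend on $\lambda$. For $\g\in\Gamma$ let
$$\beta_\lambda(\g)=\min\{|h|-\lambda\varphi(h): h\in H\text{ projects to }\g\}.$$
Since $|z^k|\ge c|k|$, each such $h$ satisfies $c|\varphi(h)|\le|h|+K(\rho(\g)+1)$. So the minimum is attained, at an element with $|h|\le K(\rho(\g)+1)$. It follows that $b_\lambda([x_n],[y_n])=\lim\beta_\lambda(x_n^{-1}y_n)/r_n$. Moreover $\beta_\lambda(\g\g')\le\beta_\lambda(\g)+\beta_\lambda(\g')+K$. Hence $\beta^\infty_\lambda(\g)=\lim_k\beta_\lambda(\g^k)/k$ exists, and
\begin{equation}\label{lip}
|\beta_\lambda(\alpha\g\alpha')-\beta_\lambda(\g)|\le K(\rho(\alpha)+\rho(\alpha')+1).
\end{equation}
The next lemma is what allows us to compare different scales.

\begin{lemma}\label{stable}
For all $\lambda$ and $\e>0$ there is $C$ with the following property. If $\g$ has translation length $\tau\ge C$ and its axis is at distance $D$ from $y_0$, then
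$$|\beta_\lambda^\infty(\g)-\beta_\lambda(\g)|\le\e\tau+C(D+1).$$
\end{lemma}

\begin{proof}
We have $\beta^\infty_\lambda(\g)\le\beta_\lambda(\g)+K$. For the other inequality let $h$ realize $\beta_\lambda(\g^k)$, so that $|h|\le K(k\tau+D+1)$. Take an efficient chain from $1$ to $h$, project it to $Y$ and join consecutive points by geodesics. We get a path $\alpha$ of length at most $K(|h|+1)$, where $K$ does not depend on $\e$.

Let $p_i$ be the projection of $\g^iy_0$ to the axis. For $0<i<k$, let $\alpha_i$ be the subpath of $\alpha$ between the first times at which its projection to the axis reaches the midpoints of $[p_{i-1},p_i]$ and of $[p_i,p_{i+1}]$. For $\tau$ large, the geodesic joining the ends of $\alpha_i$ passes within distance $1$ of $p_i$. So $d(p_i,\alpha_i)$ is at most logarithmic in the length $l(\alpha_i)$ \cite[Proposition III.H.1.6]{BH}. Therefore the chain contains, in this order, points $1=h_0,h_1,\dots,h_k=h$ with
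$$e_i:=d(h_iy_0,\g^iy_0)\le\e\, l(\alpha_i)+C+D\qquad(0<i<k).$$
By \eqref{lip} and the quasimorphism property,
\begin{align*}
\beta_\lambda(\g^k)+\e|h|+1&\ge\sum_i\big(|h_i^{-1}h_{i+1}|-\lambda\varphi(h_i^{-1}h_{i+1})\big)-Kk\\
&\ge k\beta_\lambda(\g)-K\sum_i e_i-Kk.
\end{align*}
Dividing by $k\to\infty$ gives $\beta^\infty_\lambda(\g)\ge\beta_\lambda(\g)-K\e\tau-K(C+D+1)$, which suffices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{seifert}]
Regard $T$ and $T'$ as cones of $\Gamma$ with its orbit metric, labelled by $b=(b_\lambda)$. As pieces take the limits of boundary lines of $Y$, which are colored and oriented. Distinct boundary lines have uniformly bounded projections to each other. So sequences of lines that differ $\omega$-almost everywhere have limits sharing at most one point.

This structure is regular. Indeed, $p\in\Cut(x,y)$ means that $d(x,p)+d(p,y)=d(x,y)$ and that for each $m$ the following internal condition holds: for every boundary line of $Y$, the projection of $p_n$ to it is within $r_n/m$ of that of $x_n$ or that of $y_n$. For (R2), take distinct maximal cyclic subgroups that are not conjugate to boundary subgroups.

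Allow the orientation-preserving isometries between lines of the same color. They preserve labels. Indeed, in any cone, a positively oriented segment of length $s$ in a translate of the limit of the axis of a fixed $\g\in\Gamma$ has
\begin{equation}\label{axis}
b_\lambda=s\,\beta_\lambda^\infty(\g)/\tau(\g).
\end{equation}
So (a) of Proposition \ref{transfer} holds.

To check (b) we can assume $x=o\ne y$. Write $y=\g o$ with $\g=(\g_n)\in\Gamma_T$. By Lemma \ref{rotate}, after multiplying $\g$ on the right by an element fixing $o$, we have $o\in[\g^{-1}o,\g o]$. Let $\tau_n$ be the translation length of $\g_n$ and $D_n$ the distance from $y_0$ to its axis. As $\rho(\g_n^k)=k\tau_n+2D_n+O(1)$ for $k=1,2$, we get $D_n=o(r_n)$ and $\tau_n/r_n\to d(x,y)$. By Lemma \ref{stable},
$$\lim_n\beta^\infty_\lambda(\g_n)/\tau_n=b_\lambda(x,y)/d(x,y)\qquad\text{for each }\lambda.$$
Fix $n$ for which finitely many of these quantities are close to their limits. By \eqref{axis}, a segment of length $d(x,y)$ in the limit in $T'$ of the axis of this one element $\g_n$ is as required in (b).

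We obtain a match $f:T\to T'$. By \eqref{dual}, $f\times\mathrm{Id}_\R:X\to X'$ is an isometry. The walls are the products of the pieces with $\R$. Since $\varphi$ is a homomorphism on $E_i$, signed arc length and height are affine coordinates in the chart of a wall, with linear part depending only on the color. So our isometry is a translation on each wall. Finally, $H_{X'}$ acts transitively on the charts of each color, and composing with one of its elements gives the last assertion.
\end{proof}

\subsection{Clusters}
Let $M$ be connected and obtained by gluing finitely many products $S\times S^1$, with $S$ as above, along at least one pair of boundary tori. Assume that fibers are never glued to curves parallel to fibers. Let $G=\pi_1(M)$, with Bass--Serre tree $\calT$ and an admissible metric $d$.

The universal cover of $M$ is bilipschitz equivalent, respecting the decomposition, to that of a nonpositively curved manifold \cite[Theorem 1.1]{KL}. So vertex and edge groups are undistorted. By Lemma \ref{restrict}, Proposition \ref{seifert} applies to each vertex group with the restriction of $d$. Paths of three edges in $\calT$ have trivial pointwise stabilizers, so $G$ is acylindrically hyperbolic.

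Let $X$ be a cone of $G$. For a vertex or edge $\sigma=(\sigma_n)$ of the ultrapower of $\calT$, let $X_\sigma$ be the limit of the cosets $G(\sigma_n)$. The $\sigma$ with $X_\sigma\neq\emptyset$ form a forest. A \emph{cluster} is the union of the $X_v$ over one component of this forest. Each $X_v$ is a translate of the cone of a vertex group. The map $e\mapsto X_e$ is a bijection from the edges at $v$ to the walls of $X_v$ whose color is a glued torus. The two charts on $X_e$ coming from its two sides differ, up to translation, by the linear gluing map.

Let $x=[x_n]$ and $y=[y_n]$, with $x_n\in G(v_n)$ and $y_n\in G(w_n)$. Then:
\begin{itemize}
\item[(S)] if edges $e^1_n,\dots,e^k_n$ lie in this order on $[v_n,w_n]$, every path from $x$ to $y$ meets $X_{e^1},\dots,X_{e^k}$ in this order.
\end{itemize}
To see this, approximate the path uniformly by limits of paths in a Cayley graph, and use the remark preceding Lemma \ref{restrict}. In particular, vertices of distinct components of the forest are at infinite distance in the ultrapower.

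\begin{lemma}\label{run}
Suppose that $e^1,e^2,\dots$ is an infinite sequence of consecutive edges of the ultraproduct of the segments $[v_n,w_n]$, and that all the $X_{e^i}$ contain a point $p$. Then every path from $x$ to $y$ contains $p$.
\end{lemma}

\begin{proof}
Otherwise some rectifiable path from $x$ to $y$ stays at distance at least $\eta>0$ from $p$. Let $a_i\in X_{e^i}$, $i\le k$, be points on it given by (S). The walls $X_{e^{i-1}}$ and $X_{e^i}$ lie in a common vertex space $T\times\R$, over lines of $T$ that meet only at the projection of $p$. So $d(a_{i-1},a_i)\ge d(a_i,F)/K$, where $F$ is the fiber through $p$ and $K$ is uniform. In the same way $d(a_i,a_{i+1})\ge d(a_i,F')/K$, where $F'$ is the fiber through $p$ of the next vertex space. The lines $F,F'$ are transverse in the plane $X_{e^i}$, and there are finitely many gluing maps. Thus
$$d(a_{i-1},a_i)+d(a_i,a_{i+1})\ge d(a_i,p)/K'\ge\eta/K'$$
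for a uniform $K'$. For $k$ large this contradicts rectifiability.
\end{proof}

The following description is due to Sisto \cite{Si2}. We include a proof that does not use his special paths.

\begin{lemma}\label{pieces}
The minimal pieces of $X$ are the closures of the clusters.
\end{lemma}

\begin{proof}
Vertex spaces have no cut-points and adjacent ones share a plane. So the closure of each cluster lies in a piece.

For $x\neq y$ as above, join $x_n$ to $y_n$ by a word geodesic. The limit is a bilipschitz arc $\g:[0,\ell]\to X$. To each edge of $[v_n,w_n]$ assign, monotonically, a time at which the geodesic is uniformly close to its coset. Each edge $e$ of the ultraproduct of these segments then gets a time $t(e)\in[0,\ell]$ with $\g(t(e))\in X_e$. Suppose that the times of an infinite sequence of consecutive edges converge to $t$. By saturation there is another such sequence all of whose times equal $t$. So Lemma \ref{run} applies to $p=\g(t)$.

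If $v=(v_n)$ and $w=(w_n)$ are at infinite distance, such a sequence exists. Then $p$ separates $X_v\setminus\{p\}$ from $X_w\setminus\{p\}$. Hence distinct clusters lie in distinct pieces.

Now let $x\ne y$ lie in one piece. Let $u_n$ be the vertex of $[v_n,w_n]$ that separates the edges with times in the first half of the geodesic from the others. Follow the edges from $u=(u_n)$ towards $w$. If we reach $w$ in finitely many steps, then $y$ lies in the cluster of $u$. Otherwise the times converge to some $t\ge\ell/2$. No point separates $x$ from $y$, so $t=\ell$, and $y$ lies in the closure of the cluster of $u$. The same holds for $x$. As each piece contains at most one cluster, the lemma follows.
\end{proof}

\begin{prop}\label{graph}
$(G,d)$ has a unique cone.
\end{prop}

\begin{proof}
Let $X,X'$ be cones. By Corollary \ref{cutpoints} and Lemma \ref{pieces}, it suffices to show that each cluster of $X$ is isometric to a cluster of $X'$. As in \cite{Si2}, we extend an isometry one vertex at a time.

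Pick a vertex $v$ of the cluster, a vertex $v'$ for $X'$ lying over the same piece of $M$, and an isometry $\Phi_v:X_v\to X'_{v'}$ as in Proposition \ref{seifert}. Suppose that $\Phi_u:X_u\to X'_{u'}$ has been defined, and let $e$ be an edge leading away from $v$, from $u$ to $w$. Then $\Phi_u$ restricts to a translation $X_e\to X'_{e'}$ for a unique edge $e'$ from $u'$ to some $w'$. Seen from $w$ and $w'$, this is again a translation between walls of the same color. Extend it to $\Phi_w:X_w\to X'_{w'}$ by Proposition \ref{seifert}.

By induction we get an isomorphism between the components of $v$ and $v'$, together with isometries of vertex spaces that agree on walls. Let $x\in X_u$, $y\in X_w$, and let $e^1,\dots,e^k$ be the edges from $u$ to $w$. By (S),
$$d(x,y)=\min\{d(x,a_1)+d(a_1,a_2)+\dots+d(a_k,y):a_i\in X_{e^i}\}.$$
Each term is a distance within one vertex space. So the maps $\Phi_u$ define an isometry between the two clusters.
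\end{proof}

\section{Lattices in $Sol$}

Let $G=\Z^2\rtimes_A\Z$, with product $(u,m)(v,n)=(u+A^mv,m+n)$ and an admissible metric $d$. After passing to a finite index subgroup, $A\in SL_2(\Z)$ has eigenvalues $\mu>1$ and $\mu^{-1}$.

\begin{prop}\label{sol}
$(G,d)$ has a unique cone.
\end{prop}

Left-invariant Riemannian metrics on $Sol$ are all roughly similar \cite{LPX}, but $d$ is only invariant under a lattice. We will describe it by Birkhoff sums for the action of $A$ on $\T=\R^2/\Z^2$.

\subsection{A distance formula}
Logarithms are in base $\mu$, and $\|\cdot\|$ is the Euclidean norm. Write $u=u^++u^-$ for the decomposition into the expanding and contracting eigenspaces. For $u\in\Z^2$ and $j\in\Z$ set
$$\nu_+(u)=\log\|u^+\|,\qquad\nu_-(u)=-\log\|u^-\|,$$
$$u[j]=A^{-j}u^+=-A^{-j}u^-\in\T .$$
Thus $u[j+1]=A^{-1}u[j]$, and $u[j]$ tends to $0$ exponentially outside $[\nu_-(u),\nu_+(u)]$. This correspondence between $\Z^2$ and homoclinic orbits is familiar from the coding of toral automorphisms \cite{Ve}.

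For $g=(u,m)$ with $m\ge0$, set $p=\min\{0,\nu_-(u)\}$ and $q=\max\{m,\nu_+(u)\}$. The usual distance estimate in $Sol$ says that $|g|$ and $q-p$ agree up to multiplicative and additive constants.

\begin{lemma}\label{cost}
For each $\e>0$ there are continuous functions $\psi_1,\psi_2:\T\to\R$ and a constant $C$ such that $\big||g|-\Sigma(g)\big|\le\e(q-p)+C$ for all $g=(u,m)$ with $m\ge0$, where
$$\Sigma(g)=\sum_{j\in[0,m)}\psi_1(u[j])+\sum_{j\in[p,0)\cup[m,q)}\psi_2(u[j]).$$
\end{lemma}

\begin{proof}
Let $R$ correspond to $\e$ in Definition \ref{adm}. We write $K$ for constants depending only on $(G,d)$, and $K_R$ for those that also depend on $R$. A large integer $L$ will be fixed at the end.

\emph{The functions.} For $x\in\T$ let $\tilde x\in[-1/2,1/2)^2$ be its lift, and set
$$B(x)=A^L\widetilde{A^{-L}x}-\tilde x\in\Z^2,$$
$$N_1(x)=|(B(x),L)|,\qquad N_2(x)=\min\{|(v,L)|+|(w,L)|:v-w=B(x)\}.$$
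So $N_1$ is the cost of producing $B(x)$ while climbing $L$ levels, and $N_2$ is the cost of producing it while climbing and coming back. Both are at most $KL$. Also:
\begin{itemize}
\item[$(\dagger)$] replacing $B(x)$ by $B(x)+y+A^Ly'$, with $y,y'\in\Z^2$, changes these costs by at most $K(\|y\|+\|y'\|)$.
\end{itemize}
If $x'$ is close enough to $x$, then $B(x')$ has this form with $\|y\|,\|y'\|\le K$. Using a partition of unity we find continuous $\psi_i$ with $|L\psi_i-N_i|\le K$.

For $\theta\in\Z/L\Z$, a \emph{slab} is an interval $[c,c+L]$ with $c\equiv\theta$. Let $\Sigma_\theta$ be the sum of $N_1(u[c])$ over the slabs contained in $(0,m)$ and of $N_2(u[c])$ over those contained in $(p,0)$ or $(m,q)$. The average of $\Sigma_\theta$ over $\theta$ differs from $\Sigma(g)$ by at most $K(q-p)/L+KL$.

Set $U_c=A^c\widetilde{u[c]}+u^-\in\Z^2$. Then $U_c=0$ for $c\le p-K$, $U_c=u$ for $c\ge q+K$, and $U_{c+L}-U_c=A^cB(u[c])$.

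\emph{Upper bound.} Partition an integer interval slightly larger than $[p-K,q+K]$ into the slabs counted in $\Sigma_\theta$ and boundedly many intervals of length at most $KL$, with $0$ and $m$ among the division points. Travel from height $0$ down to the bottom, up to the top, and down to $m$. An interval $[c,c']$ is traversed once if it lies in $[0,m]$, and once in each direction otherwise. We can make these traversals contribute $U_{c'}-U_c$ to the first coordinate. This costs $N_1(u[c])$ or $N_2(u[c])$ on a counted slab, and at most $KL$ on the other intervals. The contributions add up to $u$, so $|g|\le\Sigma_\theta+KL$.

\emph{Lower bound.} Take an efficient chain $(u_i,m_i)$ from $1$ to $g$. It has $N\le K(|g|+1)$ points, and $|m_{i+1}-m_i|$ and $\|A^{-m_i}(u_{i+1}-u_i)\|$ are at most $K_R$. Hence $\|u^+\|\le K_RN\mu^{\max m_i}$, and similarly for $u^-$. So $J=[\min m_i,\max m_i]$ covers $[p,q]$ up to two intervals of length at most $\log(K_RN)$. Set
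$$n_c=\sum_i\mu^{-|m_i-c|}.$$
Then $\sum_{c\in\Z}n_c\le KN$, and $n_c\ge1/K_R$ for $c\in J$.

Assume that $L$ exceeds all $|m_{i+1}-m_i|$, and fix $\theta$. Whenever the $i$-th step jumps over a level $c\equiv\theta$, insert the point $(u_i,c)$. The insertions at level $c$ add at most $K_Rn_c$ to the length. Now each step lies in a slab; a step within a boundary level is assigned to the slab above it. Let $V_c$ be the sum of the increments of the first coordinate over the steps in slabs below $c$. Summing over the steps below and above $c$ respectively, we get
$$\|A^{-c}V_c^+\|\le K_Rn_c,\qquad\|A^{-c}(u-V_c)^-\|\le K_Rn_c.$$
The same two quantities for $U_c$ are at most $K$. Therefore
\begin{equation}\label{carry}
\|A^{-c}(V_c-U_c)\|\le K_Rn_c\qquad\text{for }c\in J,\ c\equiv\theta.
\end{equation}

Consider a counted slab $[c,c+L]\subseteq J$. Cut the steps assigned to it into subchains at each visit to its boundary. Each subchain is an upward crossing, a downward crossing, or returns to its initial level. Left translation by $\Z^2$ preserves lengths and increments, so we may reorder the subchains as long as the heights match.

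If the slab lies in $(0,m)$, there is one more upward crossing than downward ones, and the subchains assemble into one chain from bottom to top. Otherwise the two numbers are equal and positive, and they assemble into one chain going up and one going down. The total increment is $V_{c+L}-V_c$. By \eqref{carry} and $(\dagger)$, the length spent in the slab is at least its term in $\Sigma_\theta$ minus $K_R(n_c+n_{c+L})$. Summing over the slabs,
$$\Sigma_\theta\le(1+\e)|g|+K_R\sum_{c\equiv\theta}n_c+K\log(K_RN)+KL.$$
The average over $\theta$ of the second term is at most $K_R(|g|+1)/L$. For $L\ge K_R/\e$ the two bounds give the lemma with $K\e$ in place of $\e$, which suffices.
\end{proof}

\subsection{The space of levels}
Given $\omega$ and $(r_n)$, let $\Omega=\{(j_n)\in\Z^\N/\omega:j_n=O(r_n)\}$. We give it the Loeb measure \cite{Lo}, for which an internal set $\prod I_n/\omega\subseteq\Omega$ has measure $\lim|I_n|/r_n$. It is atomless. It carries the measure-preserving shift $S(j)=j+1$ and the $S$-invariant function $h(j)=\lim j_n/r_n$, which pushes the measure to Lebesgue measure. Each measurable set on which $h$ is bounded agrees almost everywhere with an internal set.

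\begin{lemma}\label{loeb}
For any two such spaces $\Omega,\Omega'$ there is an isomorphism of measure algebras that commutes with the shifts and carries $h$ to $h'$.
\end{lemma}

The lemma reflects the stability of the theory of aperiodic transformations \cite{BeH} and the saturation of ultrapowers of stable structures \cite{FHS}. We give a direct proof, whose first step is the classical copying argument along Rokhlin towers.

\begin{proof}
We can treat each set $\{k\le h<k+1\}$ separately, so we assume that $\Omega,\Omega'$ are these probability spaces.

\begin{claim}
Let $a$ be a finite-valued measurable function on $\Omega'$. Let $(\hat a_i,\hat y_i)_{i\in\Z}$ be a finite-valued stationary process such that $(\hat a_i)$ has the law of $(a\circ S^i)$. For each $w$ there is a measurable $y$ on $\Omega'$ such that the law of $(a\circ S^i,y\circ S^i)_{0\le i<w}$ is arbitrarily close to that of $(\hat a_i,\hat y_i)_{0\le i<w}$.
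\end{claim}

Take integers $w\ll L\ll M$ and let $F=\{j\equiv0\bmod M\}$. The sets $S^iF$, $0\le i<M$, partition $\Omega'$. Given a word of $M$ values of $a$, produce a random word of $M$ values of $y$ as follows. Cut the word into blocks of length $L$, with a uniformly random offset. On each complete block, sample from the conditional law of the $\hat y$-block given the $\hat a$-block. Fill in the rest arbitrarily. There are finitely many words and $F$ is atomless, so we can partition $F$ so as to realize these probabilities. This defines $y$ on the whole tower. Each level $i\le M-L$ starts a block with probability $1/L$, independently of the $a$-word. So complete blocks have the correct joint law up to $O(L/M)$, and windows of length $w$ have it up to $O(L/M+w/L)$. This proves the claim.

Both measure algebras have cardinality at most $\cc$. We argue back and forth, starting with the $\sigma$-algebras generated by $h$ and $h'$. Let $\Theta:\calA\to\calA'$ be an equivariant isomorphism between invariant $\sigma$-algebras generated by fewer than $\cc$ sets. We must extend it to a given set $E\subseteq\Omega$.

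Let $W$ range over the countably many Boolean expressions in the shifts of one set, and let $\phi_W$ be the conditional probability of $W(E)$ given $\calA$. Choose a countable invariant algebra $\calB\subseteq\calA$ such that all $\phi_W$ are $\sigma(\calB)$-measurable. For each $N$, consider the stationary process formed by the sets in $\calB$ and $N$ copies of the orbit of $E$ that are conditionally independent over $\sigma(\calB)$. By the claim and saturation, there are internal sets $E_1,\dots,E_N$ for $\Omega'$ such that
$$\int_{\Theta B}1_{W(E_i)}=\int_B\phi_W,\qquad\int1_{W(E_i)}1_{W(E_j)}=\int\phi_W^2$$
for all $W$, all $B\in\calB$ and all $i\ne j$. These conditions are closed, so Lemma \ref{clique} gives $\cc$ such sets $E_i$.

For fixed $W$, the two identities show that the functions $\xi_{i,W}=1_{W(E_i)}-\Theta\phi_W$ are pairwise orthogonal. So any function in $L^2$ is orthogonal to all but countably many of them. As $L^2(\calA')$ has a dense subset of cardinality less than $\cc$, there is $i$ such that $\xi_{i,W}\perp L^2(\calA')$ for all $W$. Then $B\cap W(E)$ and $\Theta B\cap W(E_i)$ have the same measure for all $W$ and all $B\in\calA$. Hence $E\mapsto E_i$ extends $\Theta$.
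\end{proof}

\subsection{Proof of Proposition \ref{sol}}
Let $X$ be a cone and let $V=\{u=(u_n):(u_n,0)\in G_X\}$. For $u\in V$ set $\nu_\pm(u)=\lim\nu_\pm(u_n)/r_n$, and define $\bar u:\Omega\to\T$ by $\bar u(j)=\lim u_n[j_n]$. The map $u\mapsto\bar u$ is additive, $\bar u\circ S=A^{-1}\bar u$, and $\bar u$ vanishes where $h>\nu_+(u)$ or $h<\nu_-(u)$.

Points of $X$ are represented by pairs $(u,s)\in V\times\R$, where $s$ is the rescaled height. For $s\le t$ let $p=\min\{s,\nu_-(v-u)\}$ and $q=\max\{t,\nu_+(v-u)\}$. Writing $\psi_i^\e$ for the functions of Lemma \ref{cost}, we get
\begin{equation}\label{solmetric}
d((u,s),(v,t))=\lim_{\e\to0}\Big(\int_{h\in(s,t)}\psi^\e_1(\bar v-\bar u)+\int_{h\in(p,s)\cup(t,q)}\psi^\e_2(\bar v-\bar u)\Big).
\end{equation}

Let $T_+$ and $T_-$ be the metric quotients of $V\times\R$ for the pseudometrics
$$2\max\{s,t,\nu_+(v-u)\}-s-t,\qquad s+t-2\min\{s,t,\nu_-(v-u)\}.$$
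Up to scaling, they are the cones of the two hyperbolic planes onto which $Sol$ projects, so they are complete real trees. As in \cite[Section 9]{dC}, $X$ is the set of pairs in $T_+\times T_-$ with equal heights. (Given $(u,s)\in T_+$ and $(v,s)\in T_-$, a common representative is $(w,s)$, where $A^{-\lfloor sr_n\rfloor}w_n$ is a lattice point nearest to $A^{-\lfloor sr_n\rfloor}(u_n^++v_n^-)$.)

Define $\kappa_\pm:T_\pm\to\R\times L^1(\Omega,\T)$ by
$$\kappa_+(u,s)=(s,\bar u\,1_{h>s}),\qquad\kappa_-(u,s)=(s,\bar u\,1_{h<s}).$$
These maps are well defined and Lipschitz. Let $X'$ be another cone, and identify $L^1(\Omega,\T)$ with $L^1(\Omega',\T)$ using Lemma \ref{loeb}. It suffices to find surjective isometries $T_\pm\to T'_\pm$ that preserve $\kappa_\pm$. Indeed, they induce a bijection $X\to X'$ preserving $s,t,p,q,\bar u,\bar v$, and hence preserving \eqref{solmetric}.

By symmetry we consider only $T_+$. We apply Lemma \ref{backforth} with no pieces and with the label $b(x,y)=\kappa_+(y)-\kappa_+(x)$. Let $f_0$ be the identity between the lines $\{0\}\times\R$. Any match $f:Y\to Y'$ extending $f_0$ preserves $\kappa_+$. Let $(u,s)\notin Y$. The upward ray from this point eventually joins $\{0\}\times\R$, so its gate is $(u,t)$ for some $t>s$. Write $f(u,t)=(u',t)$. From now on we work in $X'$, and $(r_n)$ denotes its scaling factors.

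The function $Z=\bar u-\bar u'$ on $\Omega'$ satisfies $Z\circ S=A^{-1}Z$ almost everywhere. So $A(\tilde Z\circ S)-\tilde Z$ takes finitely many values, all in $\Z^2$. On $\{s<h<t\}$ it agrees almost everywhere with an internal function, given by uniformly bounded maps $a_n:\Z\to\Z^2$ supported in $[sr_n,tr_n]$. Set $v_n=\sum_kA^ka_n(k)$. Then $v\in V'$, $\nu_+(v)\le t$, and in $\T$ we have
$$v_n[j]=\sum_{k<j}A^{k-j}a_n(k)^+-\sum_{k\ge j}A^{k-j}a_n(k)^-.$$
Both sums converge geometrically, uniformly in $n$. For almost every $j\in\{s<h<t\}$ their limits telescope, to $\tilde Z(j)^+$ and $-\tilde Z(j)^-$ respectively. Thus $\bar v=Z$ almost everywhere on $\{s<h<t\}$.

Finally, let $e=(e_n)$ range over the $\cc$ elements of $V'$ of the form
$$e_n=A^{\lfloor tr_n\rfloor}\binom{k_n}{0},\qquad 1\le k_n\le r_n.$$
Each of them, and each difference of two distinct ones, has $\nu_+=\nu_-=t$. In particular $\bar e=0$ almost everywhere. So, for $\sigma\in[s,t]$, the map $(u,\sigma)\mapsto(u'+v+e,\sigma)$ is an isometry of segments that preserves $\kappa_+$ and sends $(u,t)$ to $(u',t)$. Distinct $e$ give distinct directions at $(u',t)$. This proves $(*)$, and the same argument applies with $X$ and $X'$ exchanged. \qed

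\section{A product of free groups}\label{secex}

\begin{proof}[Proof of Theorem \ref{example}]
Let $F_2=\langle a,b\rangle$ and generate $F_2\times F_2$ by
$$(a,1),\ (b,1),\ (1,a),\ (1,b),\ (a,a),\ (b,b).$$
For positive words $u,v$ we have $|(u,v)|=|u|+|v|-\ell(u,v)$, where $\ell(u,v)$ is the length of a longest common subsequence. The upper bound is clear. For the lower bound, take a word representing $(u,v)$. For each letter of $u$, mark the last generator at which the first coordinate crosses the corresponding edge of the Cayley tree, and do the same for $v$. The generators marked twice spell a common subsequence.

Let $w(k,N)$ be the prefix of length $N$ of $a^kb^ka^kb^k\cdots$. For $i,j\ge1$ set
$$u_{i,n}=w(\lfloor n^{1/(2i)}\rfloor,2n),\qquad v_{j,n}=w(\lfloor n^{1/(2j+1)}\rfloor,n).$$
If $i>j$, the runs of $u_{i,n}$ are much shorter than those of $v_{j,n}$. Each run of $v_{j,n}$ then embeds in a subword of $u_{i,n}$ about twice as long, so $\ell(u_{i,n},v_{j,n})=n-o(n)$. If $i\le j$, a run of $u_{i,n}$ can be matched with at most half of the letters of any subword of $v_{j,n}$, up to an error of one run of $v_{j,n}$. These errors add up to $o(n)$. Matching only the letters $a$ shows that this bound is attained, so $\ell(u_{i,n},v_{j,n})=n/2+o(n)$.

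Let $X$ be a cone with $r_n=n$, and let $B$ be its closed ball of radius $2$ about $o$. The points $x_i=[(u_{i,n}^{-1},1)]$ and $y_j=[(1,v_{j,n})]$ of $B$ satisfy
$$d(x_i,y_j)=2\ \text{ for } i>j,\qquad d(x_i,y_j)=5/2\ \text{ for } i\le j.$$
So the pointed metric space $(B,o)$ has the order property, that is, its theory is unstable \cite{FHS}. Farah and Shelah \cite[Theorem 2]{FS} proved that, if CH fails, a metric structure of density at most $\cc$ with unstable theory has $2^\cc$ pairwise non-isomorphic ultrapowers over ultrafilters on $\N$. An ultrapower of $B$ is the ball of radius $2$ in another cone of the same group, taken with respect to a product ultrafilter on $\N\times\N$. Cones are homogeneous, so isometric cones have isomorphic pointed balls. The theorem follows.
\end{proof}

\end{document}
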